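\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\def\Fp{{\overline{\mathbb F}_p}}
\def\K{\mathbb K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The large components of the character variety of a Montesinos knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $SL_2$-character variety of a Montesinos knot with $m\ge3$
tangles has dimension $m-2$, unless a tangle has denominator $2$, in which case
the dimension is $\max(1,m-3)$. Its parabolic part always has dimension $m-3$.
We also list all the irreducible components of dimension at least two, with no
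genericity assumption on the knot. The list contains components of dimension up
to $\lfloor m/2\rfloor-1$ on which the trace of the meridian is a constant other
than $0$ and $\pm2$. Some components of this kind exist only in positive
characteristic.

\vskip 2mm
\noindent\emph{AMS classification:} Primary 57K10; Secondary 57K31; 14M35.

\vskip 2mm
\noindent\emph{Keywords:} Character varieties, Montesinos knots, polygonal
linkages, parabolic representations, positive characteristic.
\end{abstract}

\section{Introduction}

Since the work of Culler and Shalen \cite{CS}, the variety $X(K)$ of
$SL_2(\mathbb C)$-characters of a knot group has been one of the main tools for
finding essential surfaces in the exterior of the knot $K$. Yet its dimension and
its irreducible components are rarely known once the group needs more than two or
three generators. Most results are constructions of components of dimension
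larger than one \cite{CL,PP,ChenHigh,CPY}, and so they bound the dimension from
below. As $X(K)$ is defined over $\mathbb Z$, the same questions can be asked in
odd characteristic, where the answers may change at finitely many primes.

Montesinos knots are a natural test case. Riley \cite{RileyI} found families of
parabolic representations for one of them by exploiting arcs whose meridians
commute. Paoluzzi and Porti \cite{PP} combined this idea with bending, for
Montesinos knots with $m\ge4$ tangles of which one has even denominator. They
obtained components of every dimension $1\le d\le m-3$ on which the trace of the
meridian is non-constant, and showed that these can be arbitrarily numerous. They
also found components of dimension $m-3$ in the parabolic part $X_{\rm par}(K)$.
Equations for $X_{\rm par}(K)$, when $K$ is a pretzel knot, were recently given by
Gonz\'alez-Prieto and Mart\'{\i}nez \cite{GPM}.

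The closest work to ours is that of Chen. He described the trace-free
representations of Montesinos links \cite{ChenTF}. In \cite{ChenM} he divided the
irreducible characters of a Montesinos knot into four sets: the trace-free ones,
the ``unions'' of representations of $2$-bridge knots and links, a curve, and a
remainder, which is finite when $K$ satisfies a genericity condition. Our division
into cases is of the same nature, and we claim no priority for it or for the
unions. Our aim is to do without genericity and to find the irreducible components
themselves. The remainder can indeed have arbitrarily large dimension. The proofs
below do not depend on \cite{PP,ChenTF,ChenM}.

Throughout, $K=M(\frac{\beta_1}{\alpha_1},\dots,\frac{\beta_m}{\alpha_m})$ is a
Montesinos knot with $m\ge3$ and all $\alpha_i\ge2$. At most one $\alpha_i$ is
even, and if there is one we take it to be $\alpha_m$. We write $\tau_\mu$ for the
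trace of the meridian, and we work over an algebraically closed field $\K$ of
characteristic different from $2$.

\begin{Theorem}\label{thm:dim}
For every Montesinos knot $K$ with $m\ge3$ tangles,
$$
\dim X(K)=\begin{cases} m-2&\text{if all }\alpha_i\ge3,\\
\max(1,m-3)&\text{if }\alpha_m=2,\end{cases}
\qquad\qquad \dim X_{\rm par}(K)=m-3.
$$
Moreover, every level set of $\tau_\mu$ has dimension at most $m-3$.
\end{Theorem}

To describe the components, let $g$ be the loop around the two strands that join
consecutive tangles, and let $L_i$ be the $2$-bridge knot or link of determinant
$\alpha_i$ obtained by closing the $i$th tangle. Call $\K$ \emph{good} if
$\alpha_1\cdots\alpha_m\neq0$ in $\K$. In particular $\mathbb C$ is good.

\begin{Theorem}\label{thm:list}
Let $\K$ be good. Apart from curves on which $\tau_\mu$ is non-constant, the
components of $X(K)$ of positive dimension are exactly the following.
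\begin{itemize}
\item[(a)] \emph{Polygonal components}, with $g\mapsto I$ and $\tau_\mu$
non-constant. Each set $S$ of at least four indices with $\alpha_i\ge3$ gives such
components, of dimension $|S|-2$.
\item[(b)] \emph{Parabolic components}, with $g\mapsto I$ and $\tau_\mu=\pm2$. They
require $\alpha_m$ to be even and the linking number of $L_m$ to be non-zero in
$\K$. In that case each $S\subset\{1,\dots,m-1\}$ with $|S|\ge3$ gives such
components, of dimension $|S|-2$.
\item[(c)] \emph{Teichm\"uller components}, with $g\mapsto -I$ and $\tau_\mu=0$.
Each set $S$ of at least four indices, containing $m$ if $\alpha_m$ is even, gives
such components, of dimension $|S|-3$.
\item[(d)] \emph{Exceptional components}, on which $g$ is not central and
$\tau_\mu$ is a constant other than $0,\pm2$. Their dimension is at most
$\lfloor m/2\rfloor-1$. For every $m\ge4$ some knot attains this bound over
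$\mathbb C$.
\end{itemize}
\end{Theorem}

Propositions~\ref{prop:plus}, \ref{prop:minus} and \ref{prop:exc} make this
statement precise by enumerating the components in each family. For pretzel knots
the number of polygonal components has a closed form. Put
$\ell_i=\lfloor(\alpha_i-1)/2\rfloor$.

\begin{Corollary}\label{cor:pretzel}
Let $\K=\mathbb C$ and $\beta_i=\pm1$ for all $i$. For $d\ge3$, the number of
$d$-dimensional components of $X(K)$ on which $\tau_\mu$ is non-constant is the
coefficient of $z^{d+2}$ in
$$
(\epsilon+\ell_mz)\prod_{i<m}(1+\ell_iz),
$$
where $\epsilon=1$ if $\alpha_m$ is odd and $\epsilon=2$ if it is even. For $d=2$
the coefficient is a lower bound.
\end{Corollary}

Thus the range $d\le m-3$ in the theorem of Paoluzzi and Porti extends to
$d\le m-2$, and by Theorem~\ref{thm:dim} it extends no further.

One motivation of \cite{PP} was to find components that appear only in special
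characteristics. Various kinds of ramification were later exhibited in
\cite{PP2,PP3}. Exceptional components give examples in every odd characteristic
and in every dimension $d\geq 2$.

\begin{Theorem}\label{thm:modp}
For every odd prime $p$ and every $d\ge2$ there is a Montesinos knot whose
character variety over $\Fp$ has a $d$-dimensional component that is not contained
in the reduction of any component of the complex character variety.
\end{Theorem}

Two things are not done here. We do not enumerate the curves on which $\tau_\mu$
varies, and we do not enumerate the components with $g\mapsto\pm I$ when $\K$ is
not good.

Sections~\ref{sec:char} and \ref{sec:mont} collect what we need about characters
and rational tangles. Section~\ref{sec:poly} studies spaces of polygons, which
account for the representations with $g\mapsto\pm I$ in
Section~\ref{sec:central}. The other representations are the subject of
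Section~\ref{sec:other}. Theorems~\ref{thm:dim} and \ref{thm:list} are proved in
Section~\ref{sec:bound}, and Theorem~\ref{thm:modp} in Section~\ref{sec:Fp}.

\section{Character varieties}\label{sec:char}

Let $R(K)$ be the variety of representations of the group of $K$ in $SL_2(\K)$,
and $X(K)$ the variety of their characters. Write $\tau_\gamma$ for the trace
function of an element $\gamma$, and set $X_{\rm par}(K)=\{\tau_\mu=\pm2\}$. We
often use the same letter for a group element and for its image under a
representation.

The following facts are standard; see \cite{CS,GM} over $\mathbb C$ and
\cite{Nakamoto,PP3} in general. The reducible characters form a line parametrised
by $\tau_\mu$. The irreducible ones form an open set $X_{\rm irr}(K)$, over which
$R(K)$ is a principal $PGL_2(\K)$-bundle. Hence the components of a closed invariant
set of irreducible representations correspond to those of its image, and
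dimensions drop by $3$. A character of the free group $\langle x,y\rangle$ is
determined by the traces of $x$, $y$ and $xy$.

On traceless matrices we use the non-degenerate form
$\langle v,v'\rangle=\frac12\tr(vv')$, which satisfies
$vv'+v'v=2\langle v,v'\rangle$. An element of $SL_2(\K)$ of trace $t$ can be
written $t/2+v$ with $v$ traceless and
$$\langle v,v\rangle=\delta:=t^2/4-1.$$
Let $a=t/2+v$ and $a'=t/2+v'$ be two such elements, and put
$c=\langle v,v'\rangle$ and $s=\tr aa'=t^2/2+2c$. Then
\begin{equation}\label{eq:comm}
\tr[a,a']-2=(s-2)(s+2-t^2)=4(c^2-\delta^2),
\end{equation}
and this vanishes if and only if $a$ and $a'$ have a common eigenvector.

\begin{Remark}\label{rem:orbits}
The non-zero $v$ with $\langle v,v\rangle=\delta$ form one conjugacy class, of
dimension $2$. Two of them commute if and only if they are proportional. This means
$v'=\pm v$ if $\delta\ne0$, and $c=0$ if $\delta=0$. The non-commuting pairs with
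given $\delta$ and $c$ form one free $PGL_2(\K)$-orbit if $c\ne\pm\delta$, and two
free orbits if $c=\pm\delta\ne0$.
\end{Remark}

\section{Montesinos knots}\label{sec:mont}

We place the $m$ rational tangles side by side and close them into a necklace.
Extra crossings are absorbed in the $\beta_i$, and indices are read modulo $m$.
The resulting link is a knot if and only if its determinant
$|\alpha_1\cdots\alpha_m\sum\beta_i/\alpha_i|$ is odd. In particular
\begin{equation}\label{eq:euler}
\sum_{i=1}^m\beta_i/\alpha_i\neq0 .
\end{equation}
Let $a_i$ and $b_i$ be the Wirtinger meridians of the upper and lower strands on
the left of the $i$th tangle. Both strands are oriented from left to right,
regardless of any orientation of $K$. The element $g=a_ib_i$ does not depend on
$i$. A representation of the group of $K$ is a family of representations of the
tangle groups $F_i$ that agree on the $a_i$ and $b_i$. All meridians have the same
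trace, which we call $t$.

Consider one tangle $\beta/\alpha$, with group $F$, left meridians $a,b$ and right
meridians $a',b'$. Its boundary is a four-punctured sphere $\Sigma$, with
$\pi_1(\Sigma)=\langle a,b,a',b'\mid ab=a'b'\rangle$. Let $\gamma_\sigma$ be the
simple closed curve of slope $\sigma$ on $\Sigma$. Call a word \emph{alternating}
if it has the form $x^{\pm1}y^{\pm1}\cdots x^{\pm1}y^{\pm1}$. We use the following
classical facts (cf.\ \cite[Chapter 12]{BZ}).

\begin{itemize}
\item[(T1)] The group $F$ is the quotient of $\pi_1(\Sigma)$ by
$\gamma_{\beta/\alpha}$. It is free on two meridians $x,y$, one for each strand.
For $\beta'/\alpha'\ne\beta/\alpha$, the curve $\gamma_{\beta'/\alpha'}$ is
conjugate in $F$ to an alternating word of length $2|\alpha\beta'-\beta\alpha'|$.
\item[(T2)] The element $g$ represents $\gamma_{1/0}$ and $a^{-1}a'$ represents
$\gamma_0$. By twisting along $g$, the element $a^{-1}g^ja'g^{-j}$ represents
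$\gamma_{2\varepsilon j}$, where the sign $\varepsilon$ depends only on
conventions.
\item[(T3)] If $\alpha$ is even, $b$ is conjugate to $a^{-1}$ in $F$. If $\alpha$ is
odd, both strands run from left to right. We then choose $x$ and $y$ so that each
of $a,b,a',b'$ is conjugate to one of them.
\item[(T4)] The quotient of $F$ by $g$ is the group of the $2$-bridge knot or link
$L$. Put $y_1=a^{\pm1}$ and $y_2=a'^{\pm1}$, with suitable signs. In the free group
$\pi_1(\Sigma)/\langle\!\langle g\rangle\!\rangle=\langle y_1,y_2\rangle$, the
curve $\gamma_{\beta/\alpha}$ becomes, up to conjugacy and inversion, the relator
$$wy_1w^{-1}y_2^{-1}\quad(\alpha\text{ odd}),\qquad
wy_2w^{-1}y_2^{-1}\quad(\alpha\text{ even}).$$
Here $w=y_1^{e_1}y_2^{e_2}y_1^{e_3}\cdots$ has $\alpha-1$ letters and
$e_j=e_{\alpha-j}=\pm1$. For $\alpha$ even, the exponent sum of $y_1$ in $w$ is, up
to sign, the linking number of $L$.
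\end{itemize}

\begin{Lemma}\label{lem:word}
If $\tr x=\tr y=t$ and $\tr xy=s$, the trace of an alternating word of length $2k$
is a polynomial in $\mathbb Z[t][s]$ with leading term $\pm s^k$. In particular the
traces of $\mu$ and $g$ leave finitely many possibilities for the character of each
$F_i$.
\end{Lemma}

\begin{proof}
Use $x^{-1}=t-x$, $x^2=tx-1$ and the same identities for $y$. The trace becomes
$\pm\tr(xy)^k$ plus a $\mathbb Z[t]$-combination of $1$ and of the $\tr(xy)^j$
with $j<k$. The last assertion follows since $g$ is conjugate to an alternating
word of length $2\alpha_i$.
\end{proof}

The next lemma is a form of Riley's description of the representations of
$2$-bridge groups \cite{RileyI,Riley84}. We prove it because we need it for links
and over $\K$.

\begin{Lemma}\label{lem:riley}
There is a polynomial $\Phi\in\mathbb Z[\frac12][t,c]$, of degree
$\ell=\lfloor(\alpha-1)/2\rfloor$ in $c$ and with leading coefficient $\pm2^\ell$,
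such that $a=t/2+v$ and $a'=t/2+v'$ in $SL_2(\K)$ define a representation of the
group of $L$ if and only if $\Phi(t,\langle v,v'\rangle)=0$ or
\begin{itemize}
\item $\alpha$ is odd and $v'=\eta v$, where the sign $\eta$ depends only on the
tangle; or
\item $\alpha$ is even and $v$, $v'$ commute.
\end{itemize}
Moreover $\Phi(\pm2,0)$ is, up to sign, $1$ if $\alpha$ is odd and the linking
number of $L$ if $\alpha$ is even. If $\alpha\neq0$ in $\K$, then
$\Phi(0,\pm1)\ne0$.
\end{Lemma}

\begin{proof}
Write $y_j^{\pm1}=t/2\pm v_j$. Since $v_1=\pm v$ and $v_2=\pm v'$, we may work with
$c=\langle v_1,v_2\rangle$ and change the sign of $c$ at the end if necessary. The
Clifford algebra over $\mathbb Z[\frac12][t,c]$ defined by $v_j^2=\delta$ and
$v_1v_2+v_2v_1=2c$ has basis $1$, $v_1$, $v_2$, $\omega=v_1v_2-c$. Write
$w=k_0+k_1v_1+k_2v_2+k_3\omega$. Reversing words and exchanging $v_1$ with $v_2$
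both send $\omega$ to $-\omega$.

If $\alpha$ is odd, these two operations have the same effect on $w$, so $k_1=k_2$.
As $\omega v_1-v_2\omega=(c+\delta)(v_1-v_2)$, we get
$$wy_1-y_2w=\Phi\,(v_1-v_2),\qquad \Phi=k_0+k_3(c+\delta).$$
If $\alpha$ is even, $w$ is a palindrome, so $k_3=0$ and
$$wy_2-y_2w=\Phi\,(v_1v_2-v_2v_1),\qquad \Phi=k_1 .$$
This gives the description of the representations. Taking determinants, the trace
of the relator is $2+2\Phi^2(\delta-c)$ in the first case and
$2+4\Phi^2(c^2-\delta^2)$ in the second. The relator is alternating of length
$2\alpha$, so Lemma~\ref{lem:word} gives the leading term of $\Phi$.

For $t=\pm2$ and $c=0$ the algebra is an exterior algebra. Then $k_0=\pm1$, and
$\pm k_1$ is the exponent sum of $y_1$ in $w$. Finally let $t=0$, so that
$\delta=-1$ and the relator equals $\pm(y_1y_2)^\alpha$. For a non-commuting pair
with $c=\pm1$, the matrix $y_1y_2=c+\omega$ has $\omega\neq 0$ nilpotent. If
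$\alpha\ne0$ in $\K$, its $\alpha$th power is not central, so $\Phi(0,c)\ne0$.
\end{proof}

We write $\Phi_i$ for the polynomial of the $i$th tangle.

\section{Bending polygons}\label{sec:poly}

\begin{Definition}
The \emph{polygon space} $P(\delta;c_1,\dots,c_n)$ is the set of $n$-tuples of
non-zero traceless matrices, with no common eigenvector, such that
$\langle v_j,v_j\rangle=\delta$ and $\langle v_j,v_{j+1}\rangle=c_j$ for all $j$
modulo $n$.
\end{Definition}

For $n=1$ it is empty, and for $n=2$ it is empty or a single orbit of dimension
$3$. We begin with $\delta=0$, where we represent parabolic matrices by vectors, as
in \cite{CKKY,GPM}.

\begin{Lemma}\label{lem:null}
Let $n\ge3$ and $c_1\cdots c_{n-1}\ne0$. Then $P(0;c_1,\dots,c_n)$ is non-empty and
of pure dimension $n$. It is irreducible if $c_n=0$.
\end{Lemma}

\begin{proof}
Every non-zero nilpotent matrix has the form
$\hat w=\left(\begin{smallmatrix}-xy&x^2\\-y^2&xy\end{smallmatrix}\right)$, for a
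vector $w=(x,y)$ that is unique up to sign, and
$\langle\hat w,\hat w'\rangle=-\frac12\det(w,w')^2$. Fix $\lambda_j$ with
$\lambda_j^2=-2c_j$ for $j<n$. A tuple satisfying all the conditions except the one
on $c_n$ lifts, uniquely up to a global sign, to vectors with
$\det(w_j,w_{j+1})=\lambda_j$. These lifts are parametrised by
$SL_2(\K)\times\K^{n-2}$, through $(w_1,w_2)$ and the coefficients $z_j$ in
$$w_{j+1}=z_jw_j-(\lambda_j/\lambda_{j-1})w_{j-1},\qquad 2\le j\le n-1.$$
The polynomials $\Delta_j=\det(w_1,w_j)$ obey the same recursion, with $\Delta_1=0$
and $\Delta_2=\lambda_1$. By induction, consecutive ones are coprime. Hence
$\Delta_n$ has degree one in $z_{n-1}$ with coprime coefficients, and is
irreducible. The remaining condition is $\Delta_n^2=-2c_n$.
\end{proof}

For $\delta\neq0$ we adapt the usual description of the singular points of a
linkage (cf.\ \cite{KM}). No assumption on the $c_j$ is needed.

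\begin{Lemma}\label{lem:pure}
If $\delta\ne0$ and $n\ge3$, every component of $P(\delta;c_1,\dots,c_n)$ has
dimension $n$.
\end{Lemma}

\begin{proof}
There are $2n$ equations in $3n$ variables. So every component has dimension at
least $n$, with equality if the differentials of the equations are independent at
one of its points. It suffices to show, by induction on $n$, that the points where
they are dependent form a set of dimension at most $n$.

At such a point there are scalars $\lambda_j,\omega_j$, not all zero, with
$$\lambda_jv_j+\omega_{j-1}v_{j-1}+\omega_jv_{j+1}=0\quad\text{for all }j.$$
Some $\omega_j$ is non-zero, as the $v_j$ are non-zero. Taking the bracket with
$v_j$ shows that $v_0=\omega_j(v_jv_{j+1}-v_{j+1}v_j)$ does not depend on $j$.

If $v_0=0$, then $v_{j+1}=\pm v_j$ for some $j$. Deleting $v_{j+1}$ leaves a
polygon with $n-1$ sides. These points form a set of dimension at most
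$\max(3,n-1)$.

If $v_0\ne0$, all the $v_j$ are orthogonal to $v_0$. Then $v_0$ is not nilpotent,
for otherwise its kernel would be a common eigenline. So the $v_j$ lie in the
non-degenerate plane $v_0^\perp$, where each $v_j$ leaves at most two choices for
$v_{j+1}$. The plane depends on two parameters and $v_1$ on one more, so these
points form a set of dimension at most $3$.
\end{proof}

To count components, define
\begin{align*}
N(c_1,c_2,c_3,c_4)=1&+\#\{\epsilon=\pm1 : c_2=\epsilon c_1,\ c_4=\epsilon c_3\}\\
&+\begin{cases}1&\text{if }c_1c_2=c_3c_4\text{ and }c_1^2+c_2^2=c_3^2+c_4^2,\\
0&\text{otherwise.}\end{cases}
\end{align*}

\begin{Lemma}\label{lem:irr}
Let $\delta\ne0$, $n\ge4$ and $c_j\ne\pm\delta$ for all $j$. Then
$P=P(\delta;c_1,\dots,c_n)$ is non-empty. It is irreducible if $n\ge5$, and it has
$N(c_1,\dots,c_4)$ components if $n=4$. Each component is invariant under the
automorphisms of $\K$ that fix $\delta$ and the $c_j$.
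\end{Lemma}

\begin{proof}
We cut the polygon into triangles along the diagonals from $v_1$. Put
$z_j=\langle v_1,v_j\rangle$, so that $z_2=c_1$ and $z_n=c_n$, and put
$y_j=\frac12\tr(v_1v_jv_{j+1})$. The square of this triple product is minus the Gram
determinant:
\begin{equation}\label{eq:gram}
y_j^2=Q_j:=\delta(z_j^2+c_j^2+z_{j+1}^2)-2c_jz_jz_{j+1}-\delta^3,
\qquad 2\le j\le n-1 .
\end{equation}
Let $U\subset P$ be the open set where $z_j\ne\pm\delta$ for $3\le j\le n-1$. There
$v_1$ and $v_j$ span a non-degenerate plane, so $v_{j+1}$ is determined by
$z_{j+1}$, $c_j$ and $y_j$, subject only to \eqref{eq:gram}. Hence $U$ is the
product of $PGL_2(\K)$ with the variety defined by \eqref{eq:gram}. That variety is
finite and flat over a dense open subset of the space of $(z_3,\dots,z_{n-1})$.

The discriminant of $Q_j$ with respect to $z_{j+1}$ is
$4(c_j^2-\delta^2)(z_j^2-\delta^2)$, and symmetrically for $z_j$. Thus $Q_2$ and
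$Q_{n-1}$ are square-free quadratics in $z_3$ and $z_{n-1}$ respectively, while
every other $Q_j$ is irreducible and involves both of its variables.

For $n\ge5$ the $Q_j$ are therefore pairwise coprime, and no non-empty product of
them is a square. By Kummer theory $U$ is irreducible. For $n=4$, the polynomials
$Q_2$ and $Q_3$ in $z_3$ have the same leading coefficient. So $U$ is irreducible
unless $Q_2=Q_3$, in which case it has the two components $y_2=\pm y_3$. The
equality $Q_2=Q_3$ is the last condition in the definition of $N$.

It remains to find the components of $P$ that miss $U$. They have dimension $n$ by
Lemma~\ref{lem:pure}. Suppose $z_j=\pm\delta$ with $3\le j\le n-1$.

If $v_j\ne\pm v_1$, the polygon is made of two polygons with $j$ and $n-j+2$ sides,
which share the pair $(v_1,v_j)$. This pair ranges over orbits of dimension $3$. By
Lemma~\ref{lem:pure} such points form a set of dimension at most
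$j+(n-j+2)-3=n-1$.

If $v_j=\epsilon v_1$, it is made of two polygons with $j-1$ and $n-j+1$ sides,
which share one vertex. This gives dimension at most $n-2$, plus one for each of the
two polygons that has only two sides. So dimension $n$ requires $n=4$, $j=3$,
$c_2=\epsilon c_1$ and $c_4=\epsilon c_3$. In that case $v_2$ and $v_4$ move
independently on two smooth conics, and $\{v_3=\epsilon v_1\}$ is irreducible of
dimension $4$.

The last assertion is clear from the equations found for the components.
\end{proof}

\section{Representations in which $g$ is central}\label{sec:central}

Let $R^\pm$ be the set of irreducible representations with $g\mapsto\pm I$, and let
$X^\pm\subset X_{\rm irr}(K)$ be its image. Write $a_i=t/2+v_i$ and
$c_i=\langle v_i,v_{i+1}\rangle$. In an irreducible representation every $v_i$ is
non-zero, because each meridian normally generates the knot group.

\subsection{The polygonal and parabolic components}

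A representation with $g\mapsto I$ is a cyclic sequence $(a_i)$ in which each pair
$(a_i,a_{i+1})$ represents the group of $L_i$. Choose $S\subset\{1,\dots,m\}$ and
signs $\eta=(\eta_i)_{i\notin S}$. Here $\eta_i$ is the sign in
Lemma~\ref{lem:riley} if $\alpha_i$ is odd, and is arbitrary if $\alpha_i$ is even.
Define $V(S,\eta)\subset R^+$ by
$$\Phi_i(t,c_i)=0\quad(i\in S),\qquad v_{i+1}=\eta_iv_i\quad(i\notin S).$$
If $\alpha_m$ is even, $t=\pm2$ and $S\subset\{1,\dots,m-1\}$, define
$W(S,t)\subset R^+$ by the same conditions for $i<m$, together with $c_m=0$. By
Lemma~\ref{lem:riley} and Remark~\ref{rem:orbits}, $R^+$ is the union of the closed
sets $V(S,\eta)$ and $W(S,t)$. The construction of \cite{PP} concerns the case
where $\alpha_m$ is even and $m\notin S$.

A point of $V(S,\eta)$ is determined by $t$ and the $v_i$ with $i\in S$. These form
a polygon with $|S|$ sides $c_i'=\pm c_i$, $i\in S$, where the signs depend only on
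$\eta$. Likewise a point of $W(S,t)$ is a polygon with $|S|+1$ sides, of which the
last is $0$.

\begin{Lemma}\label{lem:VW}
The following hold whether or not $\K$ is good.
\begin{itemize}
\item[(i)] If $|S|\le2$, then $V(S,\eta)$ gives finitely many characters for each
$t$.
\item[(ii)] If $|S|\ge3$, the fibres of $t$ on $V(S,\eta)$ have dimension at most
$|S|$. Every component of $V(S,\eta)$ has dimension $|S|+1$, and $t$ is
non-constant on it. If $\alpha_i\ge3$ for all $i\in S$, the fibre over $t=2$ is
non-empty, of dimension $|S|$.
\item[(iii)] The set $W(S,t)$ is empty if $|S|\le1$. Otherwise it has one component,
of dimension $|S|+1$, for each choice of roots $c_i$ of $\Phi_i(t,\cdot)$,
$i\in S$.
\end{itemize}
\end{Lemma}

\begin{proof}
For each $t$ there are finitely many choices for the $c_i$, $i\in S$. This proves
(i). If $t=\pm2$, then $c_i\ne0$ for all $i\in S$ other than $m$, by
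Lemma~\ref{lem:riley}. So Lemmas~\ref{lem:null} and \ref{lem:pure} give (iii) and
the assertions about fibres in (ii). Finally $V(S,\eta)$ is open in a set defined by
$2|S|$ equations in $3|S|+1$ variables, so its components have dimension at least
$|S|+1$. Comparing with the fibres completes the proof.
\end{proof}

Let $Y_S$ be the set of $(t,(c_i)_{i\in S})$ with $\Phi_i(t,c_i)=0$ for all
$i\in S$. Its coordinate ring is free of rank $\prod_{i\in S}\ell_i$ over $\K[t]$.
So it is non-empty exactly when $\alpha_i\ge3$ for all $i\in S$, and its components
are curves that dominate the $t$-line.

\begin{Proposition}\label{prop:plus}
Let $\K$ be good. Apart from curves on which $\tau_\mu$ is non-constant, the
components of $X^+$ of positive dimension are the following. They are pairwise
distinct and have dimension $|S|-2$.
\begin{itemize}
\item[(a)] For each $(S,\eta)$ with $|S|\ge4$ and each component $Y$ of $Y_S$, there
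is one component if $|S|\ge5$. If $|S|=4$ there are $N((c'_i)_{i\in S})$ of them,
where $N$ is evaluated in the function field of $Y$.
\item[(b)] If $\alpha_m$ is even and the linking number of $L_m$ is non-zero in
$\K$, there is one component for each $t=\pm2$, each $S\subset\{1,\dots,m-1\}$ with
$|S|\ge3$, and each choice of roots of the $\Phi_i(t,\cdot)$, $i\in S$.
\end{itemize}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:VW} we need only consider the components of $V(S,\eta)$ with
$|S|\ge4$ and those of $W(S,t)$ with $|S|\ge3$.

The polynomials $\Phi_i(t,\pm\delta)$ in $t$ do not vanish at $t=0$. So for all but
finitely many $t$, a point of $V(S,\eta)$ has $c_i\ne\pm\delta$ exactly for
$i\in S$, and it determines $S$ and $\eta$. Since $t$ is non-constant on each
component of $V(S,\eta)$, such a component lies in no other $V$ and in no $W$. It is
therefore a component of $R^+$.

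Each of these components dominates a component $Y$ of $Y_S$, and those that
dominate $Y$ correspond to the components of the generic fibre over $Y$. Apply
Lemma~\ref{lem:irr} over an algebraic closure of $\K(Y)$. The components it gives
are Galois invariant, so they are also the components over $\K(Y)$. This proves (a).

If the linking number vanishes in $\K$, then $\Phi_m(\pm2,0)=0$. Hence $W(S,t)$ lies
in the set $V(S\cup\{m\},\eta)$, of pure dimension $|S|+2$, and gives no component.
Otherwise $\Phi_i(\pm2,0)\ne0$ for every $i$. Then at $t=\pm2$ a point of any of our
sets determines $S$, as the set of $i$ with $c_i\ne0$. The fibre of $V(S,\eta)$ over
$t$ has dimension at most $|S|$, so it contains no component of $W(S,t)$. This
proves (b).
\end{proof}

\subsection{The Teichm\"uller components}

If $g\mapsto-I$, then $b_i=-a_i^{-1}$ has trace $-t$, so $t=0$, $\delta=-1$ and
$a_i=v_i$. Conversely, take traceless $a,a'\in SL_2(\K)$ and put $b=-a^{-1}$,
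$b'=-a'^{-1}$. This defines a representation of $\pi_1(\Sigma)$. The image of
$\gamma_{\beta/\alpha}$ differs by a fixed sign from that of the relator in (T4),
which is $\pm(aa')^\alpha$. Hence $R^-$ consists of the irreducible tuples with
\begin{equation}\label{eq:minus}
(v_iv_{i+1})^{\alpha_i}=\varepsilon_iI\quad\text{for all }i,
\end{equation}
where the sign $\varepsilon_i$ depends only on the tangle. If $\alpha_i$ is even
then $\varepsilon_i=-1$. Otherwise $a'=a^{-1}$ would give an abelian representation
of $F_i$ with $g\mapsto-I$, contrary to (T3).

\begin{Proposition}\label{prop:minus}
The set $X^-$ has dimension at most $m-3$. If $\K$ is good, its components of
positive dimension are obtained as follows. Choose $S$ with $|S|\ge4$, containing
$m$ if $\alpha_m$ is even. For each $i\in S$ choose one of the
$\lfloor\alpha_i/2\rfloor$ numbers $c_i=(\zeta+\zeta^{-1})/2$ with
$\zeta^{\alpha_i}=\varepsilon_i$ and $\zeta\ne\pm1$. Each choice gives one component
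if $|S|\ge5$, and $N((c_i')_{i\in S})$ components if $|S|=4$, where $c'_i=\pm c_i$
are the sides of the polygon $(v_i)_{i\in S}$. They have dimension $|S|-3$.
\end{Proposition}

\begin{proof}
By \eqref{eq:minus} each $c_i$ takes finitely many values, so Lemma~\ref{lem:pure}
gives the bound. If $\K$ is good, \eqref{eq:minus} says that $v_iv_{i+1}$ is
diagonalisable, with eigenvalues $\zeta^{\pm1}$ satisfying
$\zeta^{\alpha_i}=\varepsilon_i$. For $\zeta\ne\pm1$ this is just the condition
$c_i=(\zeta+\zeta^{-1})/2$. For $\zeta=\pm1$ it means $v_{i+1}=-\zeta v_i$. The
latter case occurs for exactly one $\zeta$ if $\alpha_i$ is odd, and never if
$\alpha_i$ is even. So $R^-$ is a finite disjoint union of polygon spaces with
$c_i\ne\pm1$. Those with at most three sides give finitely many characters, and
Lemma~\ref{lem:irr} applies to the others.
\end{proof}

\section{Other non-standard components}\label{sec:other}

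We now suppose that $g$ is not sent to $\pm I$, and write $u=\tr g$.

\begin{Lemma}\label{lem:cases}
For an irreducible representation with $g\neq\pm I$, either
$u\notin\{2,t^2-2\}$, or $u=t^2-2$ and $t\ne0,\pm2$.
\end{Lemma}

\begin{proof}
Otherwise $u=2$, or $u=-2$ and $t=0$. Conjugate $g$ to
$\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $r_i$ be the
lower left entry of $a_i$. Then $t=\tr a_i^{-1}g=\pm(t-r_i)$, so $r_i=0$ in both
cases. All the $a_i$ and $b_i$ are upper triangular, and they generate the group.
\end{proof}

If $g=\diag(\kappa,\kappa^{-1})$ with $\kappa\ne\pm1$, the equations
$\tr a_i=\tr a_i^{-1}g=t$ give
\begin{equation}\label{eq:ai}
a_i=\begin{pmatrix}\frac{t\kappa}{\kappa+1}&q_i\\[2pt] r_i&\frac{t}{\kappa+1}
\end{pmatrix},\qquad q_ir_i=\frac{t^2}{u+2}-1 .
\end{equation}

\subsection{The generic case}

Here a valuation shows that \eqref{eq:euler} prevents the necklace from closing up
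when $u$ is large.

\begin{Proposition}\label{prop:finite}
For each $t\in\K$, only finitely many characters satisfy $\tau_\mu=t$ and
$\tau_g\notin\{2,t^2-2\}$.
\end{Proposition}

\begin{proof}
First fix $u$ as well. By \eqref{eq:comm} every pair $(a_i,b_i)$ is irreducible, and
we may fix $(a_1,b_1)$ by conjugation. By Lemma~\ref{lem:word} there are finitely
many possible characters of $F_1$. By Schur's lemma, each of them is the character
of at most one representation extending $(a_1,b_1)$. So there are finitely many
possibilities for $(a_2,b_2)$, and so on around the necklace.

It remains to show that $u$ takes finitely many values for fixed $t$. If not, $u$ is
non-constant on some component of the set of representations with $\tau_\mu=t$. Its
generic point is a representation over an algebraically closed field
$\Omega\supset\K$, with $u$ transcendental over $\K$. Choose a non-archimedean
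absolute value on $\Omega$ that is trivial on $\K$ and has $|u|>1$. Diagonalise $g$
with $|\kappa|=|u|$. By \eqref{eq:ai}, $|q_ir_i|=1$ for all $i$.

Let $s_i$ be the trace of $xy$ in the $i$th tangle. By (T1) and
Lemma~\ref{lem:word}, $|s_i|>1$ and $|u|=|s_i|^{\alpha_i}$. By (T2) and the same
lemma, for large $j$,
$$|\tr(a_i^{-1}g^ja_{i+1}g^{-j})|=|s_i|^{|2\varepsilon j\alpha_i-\beta_i|}
=|u|^{2j-\varepsilon\beta_i/\alpha_i}.$$
On the other hand, \eqref{eq:ai} gives
$$\tr(a_i^{-1}g^ja_{i+1}g^{-j})=\frac{2t^2}{u+2}-r_iq_{i+1}\kappa^{2j}
-q_ir_{i+1}\kappa^{-2j},$$
whose absolute value is $|q_{i+1}/q_i|\,|u|^{2j}$ for large $j$. Therefore
$|q_{i+1}/q_i|=|u|^{-\varepsilon\beta_i/\alpha_i}$. Multiplying over all $i$ gives
$\sum\beta_i/\alpha_i=0$, contrary to \eqref{eq:euler}.
\end{proof}

\subsection{The exceptional components}

Let $t=\theta+\theta^{-1}$ with $\theta^4\ne1$, and put $T=\theta^2$. Let $X_\theta$
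be the set of irreducible characters with $\tau_\mu=t$ and $\tau_g=t^2-2$. Let
$R_\theta$ be the set of all representations with $\tau_\mu=t$ and
$g=\diag(T,T^{-1})$. Two elements of $R_\theta$ are conjugate exactly when they are
conjugate under the diagonal torus $H\cong\K^*$ of $PGL_2(\K)$. Since the conjugacy
class of $g$ is $PGL_2(\K)/H$, the components of $X_\theta$ correspond to the
components of $R_\theta$ that contain irreducible representations, and dimensions
drop by $1$.

On $R_\theta$, formula \eqref{eq:ai} becomes
$$a_i=\begin{pmatrix}\theta&q_i\\r_i&\theta^{-1}\end{pmatrix},\qquad q_ir_i=0,$$
and $b_i=a_i^{-1}g$ has the same shape. Say that the \emph{state} of the vertex $i$
is $+$ if $q_i\ne0$, is $-$ if $r_i\neq0$, and is $0$ otherwise. The torus $H$ acts
simply transitively on the matrices in each non-zero state. A representation is
irreducible if and only if both signs occur.

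To follow the states through a tangle with $\alpha$ odd we use affine
representations, as do Burde and de Rham \cite{Burde,deRham}. Send $x$ and $y$ to
affine maps $z\mapsto Tz+(1-T)f$, with fixed points $f_x$ and $f_y$. Then
$a,b,a',b'$ go to maps of the same kind, and their fixed points satisfy
$$f_b-f_a=A(T)(f_y-f_x),\qquad f_{b'}-f_{a'}=A'(T)(f_y-f_x)$$
for certain $A,A'\in\mathbb Z[T^{\pm1}]$, which are computed from the Wirtinger
relations. At $T=1$ the resulting formulas for $f$ are constant along each strand.
So $A(1)$ and $A'(1)$ are $\pm1$, and $A,A'$ are non-zero in every characteristic.
Write $A_i,A_i'$ for the polynomials of the $i$th tangle.

A \emph{move} of the $i$th tangle is an $H$-orbit of representations of $F_i$ in
which the meridians have trace $t$ and $g=\diag(T,T^{-1})$. Its \emph{type} is the
pair formed by the states of $a_i$ and $a_{i+1}$.

\begin{Lemma}\label{lem:moves}
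There is one move for each of the finitely many irreducible characters of $F_i$ with
$\tau_x=\tau_y=t$ and $\tau_g=t^2-2$. These are the moves of type $(+,-)$ or
$(-,+)$. If $\alpha_i$ is even there are no others. If $\alpha_i$ is odd there are
exactly three others: the diagonal one, of type $(0,0)$, and for each sign $\pm$ one
move of type
$$(0,\pm)\ \text{ if }A_i(T^{\pm1})=0,\qquad
(\pm,0)\ \text{ if }A_i'(T^{\pm1})=0,\qquad (\pm,\pm)\ \text{ otherwise}.$$
\end{Lemma}

\begin{proof}
As $a,b,a',b'$ generate $F_i$, a move is irreducible exactly when its two states are
opposite signs. An irreducible character determines its move, and
Lemma~\ref{lem:word} gives finiteness.

Now consider upper triangular representations. All of $a,b,a',b'$ have eigenvalue
$\theta\ne\theta^{-1}$ on the first basis vector. By (T3) this is impossible if
$\alpha_i$ is even. If $\alpha_i$ is odd, these representations are the affine
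representations above in which $g$, of multiplier $T^2\ne1$, fixes $0$. After a
translation, each value of $f_y-f_x$ gives exactly one of them. The value $0$ gives
the diagonal representation, and the other values form one $H$-orbit.

The state of $a$ is $0$ if and only if $f_a=f_b$, and similarly for $a'$. On the
non-diagonal orbit the two states cannot both be $0$. This gives the types stated.
Exchanging the basis vectors reduces the lower triangular case to this one, with
$T^{-1}$ in place of $T$.
\end{proof}

\begin{Definition}
An \emph{itinerary} is a choice of one move for each tangle such that the states
match at every vertex. If some vertex has state $0$, an \emph{excursion} is a
maximal string of consecutive vertices with non-zero states. Otherwise there are no
excursions. An excursion with only one sign can be \emph{erased}, by replacing every
move that touches it by the diagonal move. An itinerary is \emph{maximal} if it is
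not obtained from another one by erasing excursions.
\end{Definition}

\begin{Proposition}\label{prop:exc}
The components of $X_\theta$ of positive dimension correspond bijectively to the
maximal itineraries that contain both signs and have $e\ge2$ excursions. The
dimension is $e-1\le\lfloor m/2\rfloor-1$. An itinerary with $e$ excursions requires
$2e$ distinct indices $i$ for which $\alpha_i$ is odd and $A_iA_i'$ vanishes at $T$
or at $T^{-1}$.
\end{Proposition}

\begin{proof}
The set $R_\theta$ is the disjoint union of the finitely many sets $R(\mathcal O)$
of representations with a given itinerary $\mathcal O$. A move between two non-zero
states is the graph of an $H$-equivariant bijection between them. So if no state is
$0$, then $R(\mathcal O)$ is empty or a single $H$-orbit.

Otherwise, the matrix at the first vertex of each excursion can be chosen freely in
its state. It determines the other matrices of the excursion, and the move that ends
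the excursion imposes no condition. Hence $R(\mathcal O)$ is a free orbit of $H^e$,
where each factor acts on one excursion by
$(q_i,r_i)\mapsto(\lambda q_i,\lambda^{-1}r_i)$.

The orbit of such a factor is closed if both signs occur in the excursion. If only
one occurs, its closure is obtained by adding the origin. So the closure of
$R(\mathcal O)$ is the union of the $R(\mathcal O')$, where $\mathcal O'$ runs over
the itineraries obtained from $\mathcal O$ by erasing excursions. The components of
$R_\theta$ of dimension at least $2$ are therefore the closures of the
$R(\mathcal O)$ with $\mathcal O$ maximal and $e\ge2$.

Finally, each excursion begins with a move of type $(0,\pm)$ and ends with one of
type $(\pm,0)$. These $2e$ moves belong to distinct tangles.
\end{proof}

\subsection{Examples}\label{sec:examples}

Start with one or two horizontal half-twists, with ends $a,b_0,a',b_0'$. Thus
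$(a',b'_0)$ is obtained from $(a,b_0)$ by applying $(x,y)\mapsto(xyx^{-1},x)$ once
or twice. If $(f_a,f_{b_0})=(0,1)$, then $(f_{a'},f_{b_0'})$ is $(T,0)$ or
$(T-T^2,T)$ respectively. Now give the two lower ends $\nu\ge1$ full twists:
$$b=h^{-\nu}b_0h^{\nu},\qquad b'=h^{-\nu}b_0'h^{\nu},\qquad h=a'^{-1}a .$$
Here $h$ acts as the translation by $(1-T^{-1})f_{a'}$. Up to a sign convention for
slopes, which does not matter below, we obtain the following tangles:
$$
\begin{array}{lll}
\frac1{2\nu+1}:& A(T)=1+\nu-\nu T,& A'(T)=-T\,A(T^{-1}),\\[4pt]
\frac2{4\nu+1}:& A(T)=1+\nu(T-1)^2,& A'(T)=T^2A(T^{-1}).
\end{array}
$$
The reflection exchanging left and right changes the sign of the slope and exchanges
$A$ with $A'$. Adding a crossing on the right changes $\beta$ by $\pm\alpha$, leaves
$A$ unchanged, and multiplies $A'$ by $-T^{\pm1}$.

\begin{Lemma}\label{lem:example}
Let $d\ge1$ and $m\in\{2d+2,2d+3\}$. Let $\sigma_1,\dots,\sigma_m$ be tangles from
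the two families above, whose polynomials $A$ have a common root $T\neq0,\pm1$ in
$\K$. Form the necklace
$$\sigma_1,-\sigma_2,\ \dots,\ \sigma_{2d-1},-\sigma_{2d},\quad
-\sigma_{2d+1},\sigma_{2d+2},$$
followed by $\sigma_m$ if $m$ is odd. Add a crossing to the last tangle if this is
needed to make the determinant odd. For the resulting knot and $\theta^2=T$, the set
$X_\theta$ has a component of dimension $d=\lfloor m/2\rfloor-1$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:moves}, each of the first $d$ pairs of tangles has moves of types
$(0,+)$ and $(+,0)$. The next pair has moves of types $(0,-)$ and $(-,0)$. If $m$ is
odd we use the diagonal move in the last tangle. This itinerary contains both signs
and has $d+1=\lfloor m/2\rfloor$ excursions, so it is maximal.
\end{proof}

Over $\mathbb C$ we can take all $\sigma_i=\frac13$ and $T=2$. For instance, the
pretzel knot $P(3,-3,3,-3,-3,3,3)$ has a surface of characters on which
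$\tau_\mu^2=9/2$.

\section{Bounding dimensions from above}\label{sec:bound}

The following proposition holds whether or not $\K$ is good.

\begin{Proposition}\label{prop:strata}
The set $X_{\rm irr}(K)$ is the disjoint union of the closed sets $X^+$, $X^-$,
finitely many closed sets $X_\theta$, and an open set $X^0$ on which $\tau_\mu$ has
finite fibres. Every component of positive dimension of one of these closed sets is
dense in a component of $X(K)$. Every other component of $X(K)$ of positive
dimension is a curve on which $\tau_\mu$ is non-constant.
\end{Proposition}

\begin{proof}
Since the $A_i$ and $A_i'$ are non-zero, Proposition~\ref{prop:exc} shows that
$X_\theta$ is infinite for only finitely many $\theta$. We keep these sets, noting
that $X_\theta=X_{\theta^{-1}}$. They are disjoint from one another and from
$X^\pm$. By Lemma~\ref{lem:cases} and Proposition~\ref{prop:finite}, $\tau_\mu$ has
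finite fibres on the complement $X^0$.

So an irreducible closed subset of $X_{\rm irr}(K)$ that meets $X^0$ is a point, or a
curve on which $\tau_\mu$ is non-constant. Any other irreducible closed subset lies
in exactly one of the closed sets listed. Both remaining assertions follow, since
the reducible characters form a line parametrised by $\tau_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Combine Proposition~\ref{prop:strata} with Propositions~\ref{prop:plus},
\ref{prop:minus} and \ref{prop:exc}. The bound in (d) is attained by
Lemma~\ref{lem:example} with all $\sigma_i=\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
A level set of $\tau_\mu$ meets $X^+$ and $X^-$ in dimension at most $m-3$, by
Lemma~\ref{lem:VW} and Proposition~\ref{prop:minus}. The sets $X_\theta$ have
dimension at most $\lfloor m/2\rfloor-1\le m-3$, and the rest of the level set is
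finite. So every level set has dimension at most $m-3$, and $\dim X(K)\le m-2$.

If all $\alpha_i\ge3$, apply Lemma~\ref{lem:VW}(ii) with $S=\{1,\dots,m\}$. It gives
$\dim X(K)\ge m-2$ and $\dim X_{\rm par}(K)\ge m-3$.

Suppose $\alpha_m=2$. Then $\Phi_m=\pm1$, so $V(S,\eta)$ is empty whenever $m\in S$.
Hence $\dim X^+\le\max(1,m-3)$. By Proposition~\ref{prop:strata} the same bound holds
for $X(K)$. Lemma~\ref{lem:VW}(iii) with $S=\{1,\dots,m-1\}$ gives
$\dim X_{\rm par}(K)\ge m-3$, and the reducible characters give $\dim X(K)\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pretzel}]
Here $L_i$ is the $(2,\alpha_i)$ torus knot or link, and all the exponents $e_j$ in
(T4) can be taken equal to $1$. As is well known, an irreducible pair with equal
traces satisfies the relation exactly when $y_1y_2$ has eigenvalues
$\zeta^{\pm1}\neq\pm1$ with $\zeta^{\alpha_i}=(-1)^{\alpha_i}$. So $\Phi_i$ is a
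product of $\ell_i$ distinct factors of degree one in $c$, and $Y_S$ has
$\prod_{i\in S}\ell_i$ components. There are two choices of $\eta$ if $\alpha_m$ is
even and $m\notin S$, and one otherwise. Now sum over $|S|=d+2$ in
Proposition~\ref{prop:plus}(a).
\end{proof}

\section{Representations over fields of positive characteristic}\label{sec:Fp}

By Theorem~\ref{thm:dim}, the dimensions of $X(K)$ and $X_{\rm par}(K)$ are the same
over $\mathbb C$ and over $\Fp$ for every odd prime $p$. The components need not be
the same, because the polynomials of different tangles can acquire common roots
modulo $p$.

\begin{proof}[Proof of Theorem~\ref{thm:modp}]
Let $m=2d+2$. Choose distinct positive integers $\nu_1,\dots,\nu_m$, all congruent to
$1$ modulo $p$, and put $\sigma_i=2/(4\nu_i+1)$. Over $\Fp$ all these tangles have
$A=1+(T-1)^2$. Its two roots are distinct and different from $0$ and $1$, so one of
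them, $T$, is not $0$ or $\pm1$. Let $K$ be the knot of Lemma~\ref{lem:example}. By
Proposition~\ref{prop:strata}, $X(K)$ has a $d$-dimensional component $Z$ over $\Fp$
on which $\tau_g=T+T^{-1}\ne\pm2$.

Over $\mathbb C$, every root $T'$ of $A_iA_i'$ satisfies $|T'|^{\pm2}=1+1/\nu_i$. The
$\nu_i$ are distinct, so for any $T'$ at most one of the polynomials $A_iA_i'$
vanishes at $T'$ or at its inverse. By Proposition~\ref{prop:exc} there are no
exceptional components. Hence $\tau_g^2=4$ on every complex component of dimension at
least $2$.

The complex components are defined over $\overline{\mathbb Q}$. Their reduction at a
prime above $p$ preserves the equation $\tau_g^2=4$ and does not raise the dimension.
As $d\ge2$, none of these reductions contains $Z$.
\end{proof}

\end{document}
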